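\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dv}{div}
\newcommand{\CI}{\mathcal{C}^\infty}
\newcommand{\dCI}{\dot{\mathcal{C}}^\infty}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title[Sharp decay of radiation fields]{Sharp decay of radiation fields on Lorentzian scattering manifolds}
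\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the wave equation on non-trapping Lorentzian scattering manifolds of dimension $n\geq3$. Baskin, Vasy and Wunsch expanded the radiation field of a tempered forward solution in terms $s^{-\imath\sigma-1}(\log s)^\kappa$. We show that forward solutions always exist and are unique and tempered, and that the exponents in $\Im\sigma>0$ which can occur are exactly those with $|\sigma|<(n-2)/2$. Thus waves always decay, and the radiation field decays for every such metric if and only if $n\leq4$. For causal short-range metrics the same bounds hold with arbitrary trapping at timelike infinity, although the full expansion can then fail.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how fast the radiation field of a wave can grow on a spacetime whose compactification resembles the radial compactification of Minkowski space. We make no smallness or spectral assumption.

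The setting is that of Baskin--Vasy--Wunsch \cite{BVW1,BVW2}, recalled in Section~\ref{sec:geometry}. Thus $M$ is a compact $n$-dimensional manifold with boundary defining function $\rho$, and $g$ is a Lorentzian scattering metric on its interior. The light cones at infinity $S_\pm$ divide $\pa M$ into two caps $C_\pm$ and an equatorial region $C_0$. A \emph{forward solution} of
\[
\Box_gw=f\in\dCI(M)
\]
is a distributional solution on $M^\circ$ vanishing near $\overline{C_-}$. Here $\dCI(M)$ consists of the smooth functions vanishing to infinite order at $\pa M$, and $f$ is always assumed to vanish near $\overline{C_-}$. Throughout,
\[
n\geq3,\qquad c=\frac{n-2}2,\qquad u=\rho^{-c}w.
\]
Blowing up $S_+$ produces null infinity, with a time-delay coordinate $s$. The Friedlander radiation field $\cR_+[w]$ is the restriction of $\pa_su$ to this face.

The main theorem of \cite{BVW1}, refined and extended to long-range metrics in \cite{BVW2}, states that if $g$ is non-trapping and $w$ is a \emph{tempered} forward solution, then
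\begin{equation}\label{expansion}
u\sim\sum_j\sum_{\kappa\leq m_j}s^{-\imath\sigma_j}(\log s)^\kappa a_{j\kappa},\qquad s\to+\infty.
\end{equation}
The $a_{j\kappa}$ are functions on $\overline{C_+}$. Restricting them to $S_+$ and differentiating in $s$ gives the expansion of $\cR_+[w]$. We call $\sigma_j$ an \emph{exponent} of $w$ if some $a_{j\kappa}$ is not identically zero. Two questions are raised in \cite[Sections 1 and 3.2]{BVW1}: whether tempered forward solutions exist, and where the exponents lie, in particular whether the radiation field decays. Our main theorem answers the first, and settles the second in the upper half-plane, in terms of the open half-disc
\[
\DD=\{\sigma\in\mathbb{C}:\ \Im\sigma>0,\ |\sigma|<c\}.
\]

\begin{theorem}\label{thm:main}
Let $g$ be a non-trapping Lorentzian scattering metric, of short or long range.
\begin{enumerate}
\item For each $f$ there is exactly one forward solution $w$. It is tempered, and hence has the expansion \eqref{expansion}.
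\item Every exponent of $w$ with positive imaginary part lies in $\DD$.
\end{enumerate}
Conversely, for every $\sigma\in\DD$ there are a non-trapping short-range metric on the radial compactification of $\RR^n$ and an $f\in\CI_c(\RR^n)$ such that the expansion of $\cR_+[w]$ contains a nonzero term $a(y)s^{-\imath\sigma-1}$.
\end{theorem}

\begin{remark}
The exponents are governed by a family of operators $L_\sigma$ on $C_+$. When this is the spectral family of a Laplacian, the resonances in $\Im\sigma>0$ lie on the segment $\imath(0,c)$ simply by positivity. In general $L_\sigma$ is a quadratic pencil with large first order terms, and the theorem says that the segment opens up to precisely a half-disc. This recalls Howard's semicircle theorem for shear flows \cite{Howard}.
\end{remark}

\begin{corollary}\label{cor:decay}
For every non-trapping metric and every forward solution there is $\delta>0$ such that
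\begin{equation}\label{decay}
w=O(\rho^\delta)\ \text{on }M,\qquad \cR_+[w]=O\big(s^{\frac{n-4}2-\delta}\big)\ \text{as }s\to+\infty.
\end{equation}
No single $\delta$ works for all metrics. Radiation fields always tend to zero if $n\leq4$, and can be unbounded if $n\geq5$. They are always square integrable if and only if $n=3$.
\end{corollary}

It is natural to ask how much of this depends on the absence of trapping. In Definition~\ref{def:causal} we introduce \emph{causal} metrics. These have a time function near each cap, but the trapping over the caps is arbitrary. We will show that every non-trapping metric is causal.

\begin{theorem}\label{thm:trapping}
Let $g$ be a causal short-range Lorentzian scattering metric. For each $f$ there is exactly one forward solution. It is tempered and has a smooth radiation field. For every $\ep>0$,
\begin{equation}\label{finite}
u=\sum_{j\leq J}\sum_{\kappa\leq m_j}s^{-\imath\sigma_j}(\log s)^\kappa a_{j\kappa}+O(s^\ep),\qquad s\to+\infty,
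\end{equation}
with $\sigma_j\in\DD$ and $a_{j\kappa}\in\CI(\overline{C_+})$. The remainder estimate is stable under $s\pa_s$ and under smooth vector fields on $\overline{C_+}$. Moreover \eqref{decay} holds.

On the other hand, there are a causal short-range metric and a forward solution admitting no such finite expansion with remainder $O(s^{-\ep})$, for any $\ep>0$ and any $\sigma_j\in\mathbb{C}$.
\end{theorem}

\begin{remark}
We do not treat long-range metrics with trapping, and we make no claim about the location of exponents with $\Im\sigma\leq0$.
\end{remark}

Decay of the radiation field is proved in \cite{BVW1} under a hypothesis on the resonances, which is verified there for small perturbations of Minkowski space. The closest earlier result on solvability that we know is due to Hintz--Vasy \cite[Section 5]{HV}. They assume, besides non-trapping, that there is a timelike boundary defining function near the caps and that there are no resonances in a half-plane. They then deduce global hyperbolicity and invertibility on weighted spaces. We show that the first of these two assumptions is automatic. Normally hyperbolic trapping on a scattering spacetime is treated by Amar \cite{Amar}. The work of Luk--Oh \cite{LO} and Hintz \cite{Hintz} on late-time behavior concerns a different class of spacetimes, which are asymptotically flat. Here the leading part of the metric at timelike infinity may be far from flat.

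\subsection{A sketch of the proofs}
At timelike infinity the metric is modeled on
\[
e^{2T}\big((dT+A)^2-k\big),
\]
where $k$ is an asymptotically hyperbolic metric and $A$ is a one-form on the cap. Null geodesics project to magnetic geodesics of $(k,A)$. A mountain pass argument (Appendix~\ref{sec:appendix}) shows that if none of these is trapped, then $|A+dF|_k<1$ for some function $F$. This supplies a time function near the caps, and the forward problem can then be solved (Section~\ref{sec:forward}).

The central step is in Section~\ref{sec:semicircle}. We pair the equation for a growing mode $\phi$ with $|\phi|^{p-2}\bar\phi$. The result expresses $c^2-|\sigma|^2$, up to a factor, as a sum of two squares and a cross term. There is a choice of $p\geq2$, depending on $\phi$, for which both the factor and the cross term have the right sign.

In Section~\ref{sec:trapping} we regard null infinity as a nondegenerate horizon, and obtain \eqref{finite} from red-shift estimates. Section~\ref{sec:radiation} relates exponents to growing modes and gives the examples. The exponents off the imaginary axis come from rotating caps.

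\section{Geometric set-up}\label{sec:geometry}

\subsection{Hypotheses}
Let $M$ be compact and connected, with boundary $X$. A metric $g$ of signature $(+,-,\dots,-)$ is a \emph{Lorentzian scattering metric} \cite{BVW1,BVW2} if the following hold. The metric $\sg=\rho^2g$ is smooth and nondegenerate on the b-tangent bundle, which is spanned near $X$ by $\rho\pa_\rho$ and the vector fields on $X$. There is $v\in\CI(M)$ having the sign of $\sg(\rho\pa_\rho,\rho\pa_\rho)$ on $X$. Near $S=\{\rho=v=0\}$,
\begin{equation}\label{metric}
\sg=(v-m\rho)\frac{d\rho^2}{\rho^2}-2\frac{d\rho}\rho\,\alpha-\tilde g,\qquad \alpha=\tfrac12dv+v\alpha_1+\rho\alpha_2.
\end{equation}
Here $m$ is a constant, the $\alpha_i$ are smooth one-forms on $M$, and $\tilde g$ is a smooth symmetric tensor restricting to a Riemannian metric $h$ on $S$. The metric is \emph{short-range} if $m=0$.

As in \cite{BVW1}, we assume that $S=S_+\sqcup S_-$ and $X\cap\{v>0\}=C_+\sqcup C_-$ with $\pa C_\pm=S_\pm$, and we put $C_0=X\cap\{v<0\}$. We also assume that $S$ meets every component of $X$, which is automatic for non-trapping metrics \cite[Section 3.2]{BVW1}. After changing $v$ away from $S$, we fix a collar of $X$ in which $v$ is independent of $\rho$ and equals $\sg(\rho\pa_\rho,\rho\pa_\rho)|_X$. In coordinates $(\rho,v,y)$ near $S$, the dual metric $\sG$ of $\sg$ satisfies
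\begin{equation}\label{dual}
\begin{gathered}
\sG(dv,dv)=-4v-4m\rho+O(v^2+\rho^2),\\
\sG(d\rho/\rho,dv)=-2,\quad \sG(dv,dy)=0,\quad \sG(dy,dy)=-h^{-1}\quad\text{at }S.
\end{gathered}
\end{equation}

The metric is \emph{non-trapping} if every null bicharacteristic outside the radial sets over $S$ tends to $S_-$ at one end and to $S_+$ at the other. This includes the bicharacteristics lying over $X$. Such a metric is time-oriented, with $\mp\rho\pa_\rho$ future-directed over $C_\pm$ \cite[Sections 3.2 and 3.6]{BVW1}. The restriction of $\sG$ to $T^*C_0$ makes $C_0$ a Lorentzian manifold, whose null geodesics are projections of null bicharacteristics.

\begin{definition}\label{def:causal}
A time-oriented Lorentzian scattering metric is \emph{causal} if
\begin{enumerate}
\item there is a boundary defining function $\rho'$ such that $\mp d\rho'/\rho'$ is future timelike over $\overline{C_\pm}$;
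\item every inextendible null geodesic of $M^\circ$ or of $C_0$ tends to the set $\overline{C_+}$ in the future and to the set $\overline{C_-}$ in the past.
\end{enumerate}
\end{definition}

\subsection{The model at a cap}
Let $C$ be one of the caps. Freeze the coefficients of $\sg$ at $\rho=0$, set $T=\log(v^{1/2}/\rho)$, and complete the square. This turns $g$ into the metric
\begin{equation}\label{model}
g_0=e^{2T}\big((dT+A)^2-k\big)\quad\text{on }\RR_T\times C.
\end{equation}
The one-form $A$ is smooth on $\overline C$, since near $S$ we have
\[
A=\alpha_1|_X,\qquad k=\Big(\frac{dv}{2v}+A\Big)^2+\frac{\tilde g|_X}v.
\]
Thus $k$ is asymptotically hyperbolic with defining function $v^{1/2}$. It is complete and has bounded geometry, and $|A|_k\to0$, $|dA|_k\to0$, $|d\log v|_k\to2$ at $S$. Every component of $C$ is noncompact.

For a function $F$ on $C$, the covector $d(T-F)$ is timelike exactly where $|A+dF|_k<1$. A \emph{magnetic geodesic} is a solution of the Euler--Lagrange equation of $\frac12|\dot\gamma|_k^2-A(\dot\gamma)$; it has constant speed. Since $\dot T+A(\dot\gamma)$ is conserved along geodesics of $e^{-2T}g_0$, the null geodesics of \eqref{model} project precisely to the unit speed magnetic geodesics.

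We take $\Box=\dv\operatorname{grad}$ and $\Delta_k\geq0$, and put $L=\rho^{-c-2}\Box_g\rho^c$. This operator differs from $\Box_\sg$ by a function in $\CI(M)$. Define $L_\sigma$ by
\[
\Box_{g_0}\big(e^{-(c+\imath\sigma)T}\phi\big)=e^{-(c+2+\imath\sigma)T}L_\sigma\phi.
\]
On $C_+$ this is the family $L_{\sigma,+}$ of \cite{BVW1}. From \eqref{model},
\begin{equation}\label{Lsigma}
L_\sigma\phi=\dv_k\omega-(c-\imath\sigma)A\cdot\omega+(c^2+\sigma^2)\phi,\qquad \omega=d\phi+(c+\imath\sigma)A\phi,
\end{equation}
where the dot is the bilinear pairing given by $k$.

\subsection{The blow-up and the known expansion}\label{sec:blowup}
Near $S_+$ the time-delay coordinate is $s=v/\rho+m\log\rho$. Away from $S_+$ the logarithm is cut off. We use \cite[Theorem 1.1]{BVW2} in the following form.

\begin{theorem}[Baskin--Vasy--Wunsch]\label{thm:BVW}
Let $g$ be non-trapping and let $w$ be a tempered forward solution. Then $u$ is rapidly decreasing as $s\to-\infty$, and is jointly polyhomogeneous at $C_+$ and at null infinity. At the corner between them its expansion consists of terms
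\[
a(y)\,s^{-\imath\sigma_j}(\log s)^\kappa(\rho s)^\ell\big(\log(\rho s)\big)^{\ell'},\qquad 0\leq\ell'\leq2\ell,
\]
with finitely many $\sigma_j$ in each half-plane $\Im\sigma>-N$.
\end{theorem}

In particular \eqref{expansion} holds and may be differentiated, and the $a_{j\kappa}$ are smooth in $C_+$ and continuous on $\overline{C_+}$. Near $S_+$ they are evaluated at $(\rho s,y)$.

If $m=0$, substituting $v=\rho s$ in \eqref{metric} gives
\begin{equation}\label{scri}
\begin{aligned}
\sg&=-d\rho\,(ds+2s\alpha_1+2\alpha_2)-\tilde g\\
&=-(dv-v\,dt')\,(dt'+2\alpha_1+2s^{-1}\alpha_2)-\tilde g,\qquad t'=\log|s|.
\end{aligned}
\end{equation}
By the first line, $\sg$ is smooth and nondegenerate up to $\rho=0$ in the coordinates $(\rho,s,y)$. By the second, in the coordinates $(t',v,y)$ it is nondegenerate up to $v=s^{-1}=0$, with coefficients smooth in $(s^{-1},v,y)$. There $\sG(dt',dv)=-2+O(v)$.

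\section{Causality and the forward problem}\label{sec:forward}

\begin{lemma}\label{lem:time}
The following conditions on a cap $C$ are equivalent.
\begin{enumerate}
\item There is a locally Lipschitz $F_0$ on $C$ such that $|A+dF_0|_k$ has essential supremum less than $1$ on each compact set.
\item There is $F\in\CI_c(C)$ with $\sup|A+dF|_k<1$.
\item There is a boundary defining function $\rho'$ with $d\rho'/\rho'$ timelike over $\overline C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given (3), the function $F_0=\frac12\log v+\log(\rho'/\rho)|_X$ satisfies (1).

Given (1), choose a compact set $K$ outside which $|A|_k$ and $|A+\frac14d\log v|_k$ are at most $3/4$. For large $N$, the function
\[
F_1=N+\max\big(-N,\ \min(F_0,\ N+\tfrac14\log v)\big)
\]
has compact support and equals $N+F_0$ near $K$. So $|A+dF_1|_k$ has essential supremum less than $1$, and mollification gives (2).

Given (2), take $\Lambda$ large and then $\delta$ small. Let $\varphi\in\CI([0,\infty))$ satisfy $\varphi'=\Lambda$ near $0$, $\varphi'=1/(2v)$ for $v\geq\delta$, and $\Lambda\leq\varphi'\leq1/(2v)$ in between. Define $\rho'$ over $\overline C$ by
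\[
-\log\rho'=-\log\rho+\varphi(v)-F.
\]
For $v\geq\delta$ its differential is $d(T-F)$. For $v\leq\delta$ it is a convex combination of $dT$ and $-d\rho/\rho+\Lambda\,dv$, and equals the latter near $v=0$. The latter is timelike by \eqref{dual}. Both take the value $1$ on the causal vector $-\rho\pa_\rho$, so they lie in the same cone. This proves (3).
\end{proof}

\begin{proposition}\label{prop:causal}
Every non-trapping metric is causal.
\end{proposition}

\begin{proof}
Only the first condition of Definition~\ref{def:causal} needs proof. Work on a component of a cap. No unit speed magnetic geodesic stays in a compact set. By Proposition~\ref{prop:loops} there is therefore $b<1$ such that $\int_\gamma A\leq b\,\ell(\gamma)$ for all loops $\gamma$, where $\ell$ denotes length. Fix a point $x_0$, and let $F_0(x)$ be the infimum of $b\,\ell(\gamma)-\int_\gamma A$ over paths from $x_0$ to $x$. It is finite, and
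\[
F_0(x')-F_0(x)\leq b\,\ell(\gamma)-\int_\gamma A
\]
for every path from $x$ to $x'$. Hence $F_0$ is Lipschitz and $|A+dF_0|_k\leq b$ almost everywhere. Now apply Lemma~\ref{lem:time}.
\end{proof}

The construction of $F_0$ is standard in the theory of Ma\~n\'e's critical value \cite{CIPP}. See \cite{HJ} for the relation of that value to causality.

We next use three facts from Lorentzian geometry. A closed acausal topological hypersurface met by every inextendible null geodesic is a Cauchy hypersurface \cite{Geroch}, \cite[Chapter 14]{ONeill}. A spacetime with a Cauchy hypersurface has a smooth function onto $\RR$ with timelike differential and Cauchy level sets \cite{BS}. For smooth $f$ supported in the future of a Cauchy hypersurface, $\Box w=f$ has a unique distributional solution supported there, and this solution is smooth \cite{Bar}. The following argument is close to that of \cite[Section 5]{HV}.

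\begin{proposition}\label{prop:forward}
If $g$ is causal, then $M^\circ$ is globally hyperbolic, and each $f$ has a unique forward solution. It is smooth in $M^\circ$ and tempered, and it vanishes to infinite order at $C_0$.
\end{proposition}

\begin{proof}
Let $X_\ep$ be the neighborhood of $\overline{C_-}$ in $X$ bounded by $\{v=-\ep\}$. For $0<\ep'\ll\ep\ll1$, let $U$ be the part of the collar over $X_\ep$ where $0<\rho'<\ep'$. By \eqref{dual}, $d\rho'$ and $-dv$ are future timelike on the respective faces of $\pa U\subset M^\circ$. A future causal curve meeting $\pa U$ therefore leaves $\overline U$ and cannot return. Every inextendible null geodesic starts in $U$ and leaves it. So $\pa U$ is a Cauchy hypersurface, with future $M^\circ\setminus U$. Every neighborhood of $\overline{C_-}$ contains such a $U$, and existence, uniqueness and smoothness follow.

For the same reason $\pa X_\ep$ is a compact Cauchy hypersurface of $C_0$. Hence there is a proper function $\mathbf t:C_0\to\RR$ with timelike differential, tending to $\pm\infty$ at $S_\pm$. Extend it to the collar independently of $\rho$. Over a compact set $\{\mathbf t_0\leq\mathbf t\leq\mathbf t_1\}$ and for small $\rho$, the operator $L$ is uniformly hyperbolic with respect to $\mathbf t$. In the variable $\log\rho$ its coefficients are bounded with all derivatives. If $\mathbf t_0$ is very negative, $u$ vanishes near $\mathbf t=\mathbf t_0$ for small $\rho$. By finite speed of propagation, $\log\rho$ varies by a bounded amount on each backward cone. Local energy estimates and $Lu=O(\rho^\infty)$ now give $u=O(\rho^\infty)$ with all derivatives.

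Finally let $\chi\in\CI(X)$ equal $1$ near $\overline{C_+}$ and be supported in a small neighborhood of it. Then $L(\chi u)=O(\rho^\infty)$. The energy estimate with time function $-\log\rho'$ and Gronwall's inequality bound the energy of $\chi u$ by a power of $1/\rho'$. So $w$ is tempered.
\end{proof}

\section{The location of the growing modes}\label{sec:semicircle}

\begin{proposition}\label{prop:semicircle}
Suppose that the cap $C$ satisfies the conditions of Lemma~\ref{lem:time}. If $\Im\sigma>0$ and $L_\sigma\phi=0$ for some nonzero $\phi\in L^2(C,dk)$, then $|\sigma|<c$.
\end{proposition}

\begin{proof}
We may assume $C$ connected. By elliptic estimates in bounded geometry, $\phi$ is smooth, lies in $H^1$, and tends to zero at infinity. Let $B=A+dF$, so that $\sup|B|<1$. Replace $\phi$ by $e^{-(c+\imath\sigma)F}\phi$, and put $dV=e^{2cF}dk$. Then \eqref{Lsigma} holds with $B$ in place of $A$ and with the divergence taken with respect to $dV$. Thus for all $\psi\in H^1$,
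\begin{equation}\label{weak}
\int\big(d\phi+(c+\imath\sigma)B\phi\big)\cdot\big(d\psi+(c-\imath\sigma)B\psi\big)\,dV=(c^2+\sigma^2)\int\phi\psi\,dV.
\end{equation}

Write $\sigma=\xi+\imath\mu$. For $\theta\geq0$ let $p=2+2\mu\theta$, and let $\ang{\cdot}$ denote the average with respect to $|\phi|^pdV$. On $\{\phi\neq0\}$ define real one-forms by
\[
\zeta=d\log|\phi|,\qquad Z=B+\theta\zeta,\qquad \omega_1+\imath\omega_2=\frac{d\phi}\phi+(c+\imath\sigma)B.
\]
Thus $\omega_1=\zeta+(c-\mu)B$. The averages below are finite and continuous in $\theta$, because $\phi\in H^1\cap L^\infty$ and $p\geq2$. The zero set of $\phi$ contributes nothing to the integrals, since $d\phi=0$ almost everywhere on it.

Take $\psi=|\phi|^{p-2}\bar\phi$. Then
\[
d\psi+(c-\imath\sigma)B\psi=(\omega_1+2\mu Z-\imath\omega_2)\psi.
\]
The imaginary and real parts of \eqref{weak} become
\[
\ang{\omega_2\cdot Z}=\xi,\qquad \ang{|\omega_1|^2+|\omega_2|^2+2\mu\,\omega_1\cdot Z}=c^2+\xi^2-\mu^2.
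\]
Completing squares, we obtain
\[
\ang{|\omega_1+\mu Z|^2}+\ang{|\omega_2-\xi Z|^2}+|\sigma|^2\big(1-\ang{|Z|^2}\big)=c^2.
\]
Now $\omega_1+\mu Z=cZ+\nu\zeta$ with $\nu=1+(\mu-c)\theta$. Setting $\Gamma(\theta)=\ang{Z\cdot\zeta}$, we arrive at
\begin{equation}\label{identity}
(c^2-|\sigma|^2)\big(1-\ang{|Z|^2}\big)=2c\nu\,\Gamma(\theta)+\nu^2\ang{|\zeta|^2}+\ang{|\omega_2-\xi Z|^2}.
\end{equation}

We claim that $\Gamma(\theta)\geq0$ for some $\theta$. If not, then for all $\theta>0$,
\[
\theta\ang{|\zeta|^2}<-\ang{B\cdot\zeta}\leq\ang{|\zeta|^2}^{1/2},
\]
so $\ang{|\zeta|^2}\leq\theta^{-2}$. Let $\Phi_p$ be $|\phi|^{p/2}$ normalized in $L^2(dV)$. Then
\[
\|d\Phi_p\|^2=\frac{p^2}4\ang{|\zeta|^2}\leq\frac{p^2}{4\theta^2}
\]
stays bounded as $\theta\to\infty$. The mass of $\Phi_p$ concentrates near the compact set $K$ on which $|\phi|$ is maximal. By Rellich's theorem a subsequence converges in $L^2$ to an element of $H^1$ of norm one, which vanishes off $K$ and is constant on $K$. A connected noncompact manifold carries no such function. This proves the claim.

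Let $\theta$ be the least nonnegative number with $\Gamma(\theta)\geq0$. By continuity $\theta\,\Gamma(\theta)=0$. Hence $\nu\Gamma(\theta)=\Gamma(\theta)\geq0$, and
\[
1>\ang{|B|^2}=\ang{|Z-\theta\zeta|^2}=\ang{|Z|^2}+\theta^2\ang{|\zeta|^2}\geq\ang{|Z|^2}.
\]
So \eqref{identity} gives $|\sigma|\leq c$.

Suppose that $|\sigma|=c$. Since $\zeta\not\equiv0$, \eqref{identity} forces $\nu=0$ and $\omega_2=\xi Z$. From $\nu=0$ we get $\mu<c$, hence $\xi\neq0$, and also $\omega_1=(c-\mu)Z$. Thus
\[
d\phi+(c+\imath\sigma)B\phi=(c+\imath\sigma)Z\phi\quad\text{on }\{\phi\neq0\}.
\]
At a point of $K$ we have $Z=B$, and so $d\phi=0$. The differential equation for $\phi$ reduces there to
\[
\dv_{dV}Z+(c-\imath\sigma)(1-|B|^2)=0.
\]
Its imaginary part is $-\xi(1-|B|^2)\neq0$, a contradiction.
\end{proof}

\section{An asymptotic expansion in the presence of trapping}\label{sec:trapping}

In this section $g$ is causal and short-range, and $w$ is the forward solution.

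\begin{lemma}\label{lem:smooth}
Near $S_+$, the function $u$ is smooth in $(\rho,s,y)$ up to $\rho=0$, and is rapidly decreasing as $s\to-\infty$.
\end{lemma}

\begin{proof}
First let $s\leq-1$ and $-\ep\leq v<0$, and use the coordinates $(t',v,y)$ of \eqref{scri}. For $\Lambda$ large and $\ep$ small, $d(\Lambda v-t')$ is uniformly future timelike. By \eqref{dual}, $dv$ is future timelike as well. Let $\chi(v)$ vanish near $-\ep$ and equal $1$ near $0$. By Proposition~\ref{prop:forward}, $L(\chi u)$ and its derivatives are $O(e^{-Nt'})$ for all $N$. The same is true of $\chi u$ on each set $\{v\leq-\ep'\}$. Apply the energy estimates on this set, starting from $\Lambda v-t'=-\infty$. The flux through $v=-\ep'$ has the favorable sign, so the bounds are independent of $\ep'$. This proves the lemma for $s\ll0$.

For bounded $s$ we argue as in \cite{Friedlander}. By \eqref{scri}, $L$ extends smoothly across $\rho=0$ as a hyperbolic operator, with $s-\Lambda\rho$ as a time function near $\rho=0$. The hypersurface $\rho=0$ is null, and past causal curves from $\rho>0$ cannot reach it. Cut $u$ off to small $\rho$, extend its source and its Cauchy data at $s\ll0$ across $\rho=0$, and solve. The resulting smooth function agrees with the cut-off solution for $\rho>0$.
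\end{proof}

With $\varphi$ and $F$ as in Lemma~\ref{lem:time}, set
\[
t=\log s-\varphi(v)-F,\qquad \mathcal D=[t_*,\infty)_t\times\overline{C_+},
\]
where $t_*$ is large. By \eqref{scri}, the coefficients of $\sg$, $\sG$ and $L$ are smooth functions of $e^{-t}$ and of the point of $\overline{C_+}$. Let $L_\infty$ be the limit of $L$ as $t\to\infty$. The covector $dt$ is uniformly timelike: the proof of Lemma~\ref{lem:time} applies, with $d\log s-\Lambda\,dv$ in place of $-d\rho/\rho+\Lambda\,dv$. Since $\rho=O(v)$ on $\mathcal D$, \eqref{dual} gives
\begin{equation}\label{horizon}
\begin{aligned}
\sG^{vv}&=-4v+O(v^2),&\qquad \sG^{tv}&=-2+O(v),\\
\sG^{vy}&=O(v),& \sG^{yy}&=-h^{-1}+O(v).
\end{aligned}
\end{equation}
The vector field $\pa_t$ is timelike where $v>0$, and $\{v=0\}$ is a null future boundary. Null infinity thus resembles the horizon of the static patch of de Sitter space, a viewpoint also found in \cite{HV2}.

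Let $|u|_N(t)$ be the $L^2$ norm on $\{t\}\times\overline{C_+}$, for a smooth density, of all spacetime derivatives of $u$ of order at most $N$. Given $\mu>0$ and $t_*\leq t_0\leq t_1$, put
\[
\|u\|_N^2=\int_{t_0}^{t_1}e^{-2\mu t}|u|_N(t)^2\,dt.
\]
The next estimate uses the red-shift method of Dafermos--Rodnianski \cite{DR}; compare also \cite{Warnick}.

\begin{lemma}\label{lem:energy}
Let $P$ be $L$ or $L_\infty$, and let $\mu>0$ and $N\geq1$. For all $u\in\CI(\mathcal D)$,
\[
e^{-\mu t_1}|u|_N(t_1)+\|u\|_N\leq C\cE_N,\qquad \cE_N=e^{-\mu t_0}|u|_N(t_0)+\|Pu\|_{N-1}+\|u\|_{N-1},
\]
with $C$ independent of $u$, $t_0$ and $t_1$.
\end{lemma}

\begin{proof}
We may take $u$ real. For a function $z$ and a future causal vector field $Y$, the current $J=(Yz)\nabla z-\frac12\sG(dz,dz)Y$ is future causal, and
\[
\dv J=(\Box_\sg z)Yz-\tfrac12(\mathcal L_Y\sG)(dz,dz)-\tfrac12(\dv Y)\sG(dz,dz).
\]
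Its outward fluxes through $v=0$ and $t=t_1$ are nonnegative. Hence
\begin{equation}\label{current}
\int_{t_0\leq t\leq t_1}e^{-2\mu t}\big(2\mu\,dt(J)-\dv J\big)\,d\sg\leq Ce^{-2\mu t_0}|z|_1(t_0)^2.
\end{equation}
For the same reason the usual energy estimates of every order hold on $\mathcal D$, with no boundary condition. They bound $e^{-\mu t_1}|u|_N(t_1)$ by $C(\cE_N+\|u\|_N)$, and they prove the lemma on bounded time intervals. It therefore suffices to bound $\|u\|_N$ for large $t_0$.

Suppose first that $u$ is supported in $\{v\leq\delta\}$. Take $z=\pa_v^{N-1}u$ and $Y=-\pa_v+\Lambda\pa_t$, which is future timelike near $v=0$ for large $\Lambda$. By \eqref{horizon},
\[
\Box_\sg z=\big(4(N-1)+O(v)\big)\pa_vz+r,
\]
where $r$ involves at most $N-1$ derivatives of $Pu$, $u$, $\pa_tu$ and $\nabla_yu$. Also $(\mathcal L_Y\sG)^{vv}=4+O(v)$. So the coefficient of $(\pa_vz)^2$ in $-\dv J$ is $4N-2+O(v)$. For small $\delta$, \eqref{current} and Cauchy--Schwarz give
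\begin{equation}\label{redshift}
\|u\|_N\leq C\big(\|\nabla_yu\|_{N-1}+\|\pa_tu\|_{N-1}+\cE_N\big),
\end{equation}
with $C$ independent of $\delta$. For general $u$ we will apply this to $u'=\chi(v/\delta)u$, where $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$.

Let $N=1$, and take $z=u$ and $Y=\pa_t$. Then $\mathcal L_Y\sG$ and $\dv Y$ are $O(e^{-t})$. The quantity $dt(J)$ controls $|du|^2$ away from $v=0$, and controls $(\pa_tu)^2+v(\pa_vu)^2+|\nabla_yu|^2$ near $v=0$. As $\mu>0$, \eqref{current} bounds the weighted integrals of these by $C(\cE_1^2+e^{-t_0}\|u\|_1^2)$. Together with \eqref{redshift} for $u'$, this gives the same bound for $\|u\|_1^2$. The last term is absorbed when $t_0$ is large.

Let $N\geq2$, and put $\cE'=\cE_N+e^{-t_0}\|u\|_N$. The coefficients of $[P,\pa_t]$ are $O(e^{-t})$, so the case $N-1$ applied to $\pa_tu$ gives $\|\pa_tu\|_{N-1}\leq C\cE'$. Elliptic estimates on the slices then bound the part of $\|u\|_N$ over $\{v\geq\delta/2\}$ by $C_\delta\cE'$. By \eqref{horizon}, $\Delta_hu'-Pu'$ consists of second derivatives with coefficients $O(v)$, derivatives of $\pa_tu'$, and lower order terms. Elliptic estimates on $S_+$ therefore give
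\[
\|\nabla_y^Nu'\|_0\leq C\delta\|u'\|_N+C_\delta\cE'.
\]
By interpolation, for any $\eta>0$,
\[
\|\nabla_yu'\|_{N-1}\leq\eta\|u'\|_N+C_\eta\|\nabla_y^Nu'\|_0+C_{\eta,\delta}\cE'.
\]
Inserting these in \eqref{redshift} yields
\[
\|u'\|_N\leq C(\eta+C_\eta\delta)\|u'\|_N+C_{\eta,\delta}\cE'.
\]
We conclude by choosing $\eta$ small, then $\delta$ small, then $t_0$ large.
\end{proof}

An \emph{exponential polynomial} is a finite sum of terms $e^{zt}t^\kappa a$ with $a\in\CI(\overline{C_+})$. Below, $O(e^{\gamma t})$ refers to a function together with all its derivatives.

\begin{proposition}\label{prop:finite}
For every $\ep>0$, $u$ is the sum of an exponential polynomial and a remainder $O(e^{\ep t})$ on $\mathcal D$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:smooth}, $u\in\CI(\mathcal D)$, and $Lu$ decays faster than any exponential. Gronwall's inequality bounds $|u|_1$ exponentially. Lemma~\ref{lem:energy} and induction on $N$ then give $u=O(e^{\gamma t})$ for some $\gamma$.

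Let $U(t)$ be the solution semigroup of $L_\infty$ on $\cH^N=H^N(\overline{C_+})\times H^{N-1}(\overline{C_+})$, $N\geq2$. It is obtained by extending across $v=0$, as in Lemma~\ref{lem:smooth}. For every $\mu>0$, Lemma~\ref{lem:energy} gives
\[
\|U(t)\mathbf a\|_{\cH^N}\leq C_\mu e^{\mu t}\|\mathbf a\|_{\cH^N}+C_{\mu,t}\|\mathbf a\|_{\cH^{N-1}}.
\]
The inclusion $\cH^N\subset\cH^{N-1}$ is compact. By Hennion's theorem \cite{Hennion}, such an inequality bounds the essential spectral radius of $U(1)$ by $e^\mu$, hence by $1$. So there is an invariant splitting $\cH^N=\mathcal F\oplus\mathcal G^N$, where $\mathcal F$ is the finite dimensional spectral subspace for eigenvalues of modulus at least $e^{\ep/2}$, and $\|U(t)|_{\mathcal G^N}\|\leq Ce^{\ep t/2}$. The spectral projections for different $N$ are compatible, and smooth data are dense. Thus $\mathcal F$ is independent of $N$ and consists of smooth data.

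Suppose that $u$ is an exponential polynomial modulo $O(e^{\gamma t})$. Expanding the coefficients of $L-L_\infty$ in powers of $e^{-t}$, we see that $L_\infty u$ is an exponential polynomial modulo $O(e^{\gamma't})$, where $\gamma'=\max(\gamma-1,\ep)$. We may assume that its terms have $\Re z\geq\ep$. Now apply Duhamel's formula. On $\mathcal G^N$, a source $e^{zt}t^\kappa\mathbf a$ produces the exponential polynomial
\[
\int_0^\infty e^{z(t-r)}(t-r)^\kappa U(r)\mathbf a\,dr
\]
up to $O(e^{\ep t})$, and the remainder produces $O(e^{\gamma't})$. On $\mathcal F$ we have an ordinary differential equation with constant coefficients. It follows that $u$ is an exponential polynomial modulo $O(e^{\gamma''t})$ for every $\gamma''>\gamma'$; higher time derivatives are estimated from the equation. After finitely many steps the remainder is $O(e^{2\ep t})$, and $\ep$ was arbitrary.
\end{proof}

\section{The exponents of the radiation field}\label{sec:radiation}

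\subsection{The upper bounds}
Part (1) of Theorem~\ref{thm:main} follows from Propositions~\ref{prop:causal} and \ref{prop:forward} and Theorem~\ref{thm:BVW}. For causal short-range metrics, Propositions~\ref{prop:forward} and \ref{prop:finite} and Lemma~\ref{lem:smooth} give the forward solution, its radiation field, and an expansion of the form \eqref{finite}. In the latter, applying Proposition~\ref{prop:finite} with $\ep/2$, we may arrange that $\Im\sigma_j\geq\ep$ and that the remainder is $O(s^{\ep'})$ with $\ep'<\ep$. It remains to locate the exponents, and the argument is the same in both cases.

Let $\sigma_j$ be an exponent with $\Im\sigma_j>0$. Among the exponents in $\sigma_j+\imath\mathbb Z$, let $\sigma$ have the largest imaginary part. Let $s^{-\imath\sigma}(\log s)^\kappa a$ be the corresponding nonzero term with the largest $\kappa$. Over compact subsets of $C_+$, rewrite the expansion in terms of $\rho$. The Taylor expansion of the coefficients of $L$, and that of $\rho s=v+O(\rho\log\rho)$, only shift exponents by negative integer multiples of $\imath$. Hence the coefficient of $\rho^{\imath\sigma}(\log\rho)^\kappa$ in $Lu=O(\rho^\infty)$ gives
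\[
\Box_{g_0}\big(\rho^c(v/\rho)^{-\imath\sigma}a\big)=0,\quad\text{that is,}\quad L_\sigma\big(v^{(c-\imath\sigma)/2}a\big)=0.
\]
Since $a$ is bounded and $dk$ is comparable to $v^{-c-1}dv\,dy$, the function $v^{(c-\imath\sigma)/2}a$ lies in $L^2$. Proposition~\ref{prop:semicircle} gives $|\sigma_j|\leq|\sigma|<c$.

Only finitely many exponents have $\Im\sigma_j\geq c/2$. So for some $\delta>0$, both $u$ and $s\pa_su$ are $O(s^{c-\delta})$ as $s\to+\infty$. Since $s=O(1/\rho)$ and $u$ is bounded elsewhere, \eqref{decay} follows.

\subsection{Metrics with a prescribed cap}\label{sec:gluing}
Parametrize the future cone in Minkowski space by $e^T(\sqrt{1+r^2},x)$, where $x\in\RR^{n-1}$ and $r=|x|$. The metric becomes $e^{2T}(dT^2-k_0)$, with $k_0=(1+r^2)^{-1}dr^2+r^2d\omega^2$ the hyperbolic metric. Suppose that $k=k_0$ and $A=0$ for $r\geq r_0$, and that $|A|<1$ for both $k$ and $k_0$. Fix a smooth $\beta:\RR\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Replace the metric in the cone by
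\begin{equation}\label{glued}
g=e^{2T}\Big(\big(dT+\beta(T)A\big)^2-\big(1-\beta(T)\big)k_0-\beta(T)k\Big).
\end{equation}
This changes it only in $\{T\geq0,\ r\leq r_0\}$, where $e^{-T}$ is a boundary defining function. So $g$ is a short-range Lorentzian scattering metric with model $(k,A)$ at $C_+$.

Along future null curves in the cone, $\dot T$ is comparable to $|\dot x|_{k_0}$. Thus a null geodesic meeting the modified region comes from $\{T<0\}$, where it is a straight line, and has $T\to\infty$ in the future. By Lemma~\ref{lem:time}, $g$ is causal. For $T\geq1$, and over $C_+$, null bicharacteristics project to unit speed magnetic geodesics. Once these leave the convex ball $\{r\leq r_0\}$, the bicharacteristics coincide with those of Minkowski space. Hence $g$ is non-trapping if every unit speed magnetic geodesic is unbounded in both directions.

\subsection{Rotating caps}
We now prove the converse part of Theorem~\ref{thm:main}. Write $x_1+\imath x_2=\varpi e^{\imath\vartheta}$. Fix $\chi\in\CI_c([0,\infty))$ with $\chi=1$ on $[0,1]$ and $-1\leq r\chi'(r)\leq0$. For $\xi\in\RR$, $\lambda\geq0$ and $R\in[1,\infty]$, set
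\begin{gather*}
k_\lambda=\frac{dr^2}{N^2}+r^2d\omega^2,\qquad N^2=1+r^2\beta(r^2+1-\lambda),\\
A=\chi(r/R)\,\Omega\,\varpi^2d\vartheta,\qquad \Omega=\frac{2\xi}{1+\sqrt{1+4\xi^2\varpi^2}}.
\end{gather*}
The metric $k_\lambda$ is Euclidean for $r^2\leq\lambda-1$ and hyperbolic for $r^2\geq\lambda$. For every $\lambda$ we have $|A|=\chi|\Omega|\varpi<1$. The function $\Omega$ has been chosen so that
\begin{equation}\label{Omega}
\Omega=\xi(1-\Omega^2\varpi^2).
\end{equation}

\begin{lemma}
For $R<\infty$, the metric \eqref{glued} built from $(k_\lambda,A)$ is non-trapping.
\end{lemma}

\begin{proof}
Write $A=a\,d\vartheta$. Then
\[
r\pa_ra=\chi(r/R)\frac{2\xi\varpi^2}{\sqrt{1+4\xi^2\varpi^2}}+\frac rR\chi'(r/R)\,\Omega\varpi^2.
\]
Where $\varpi>0$, the two terms have opposite signs and each has modulus less than $\varpi$. So the contraction of $dA$ with the unit normal $N\pa_r$ has norm less than $N/r$; on $\{\varpi=0\}$ it vanishes. The spheres of constant $r$ have principal curvatures $N/r$. Hence $\ddot r>0$ wherever $\dot r=0$ and $r>0$ along a unit speed magnetic geodesic. A bounded half-trajectory would have a compact invariant limit set, and a maximum of $r$ on that set would contradict this.
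\end{proof}

Let $\cH$ be the space of $\phi\in H^1(k_0)$ with $\pa_\vartheta\phi=\imath\phi$, and put $W=1-|A|^2$. The vector field dual to $A$ is $\chi\Omega\pa_\vartheta$, which is divergence free. So on $\cH$,
\[
L_\sigma=-\Delta_{k_\lambda}-2\sigma\chi\Omega+(c^2+\sigma^2)W.
\]
We regard this as a map from $\cH$ to the corresponding subspace of $H^{-1}$.

\begin{lemma}\label{lem:pole}
For each $\sigma_*\in\DD$ there are $\xi$, $\lambda$ and $R<\infty$ such that $L_\sigma^{-1}$ is meromorphic in $\Im\sigma>0$ with a simple pole at $\sigma_*$.
\end{lemma}

\begin{proof}
For $\Im\sigma>0$ we have
\begin{equation}\label{coercive}
\frac{\Im\big(\bar\sigma\,(L_\sigma\phi,\phi)_{L^2}\big)}{\Im\sigma}=\int\big(|d\phi|^2-(c^2-|\sigma|^2)W|\phi|^2\big)\,dk_\lambda.
\end{equation}
Recall that $\Delta_{k_0}\geq c^2$ and $0<W\leq1$. The form \eqref{coercive} is thus coercive for $|\sigma|\geq c$, and $L_\sigma$ is then invertible. Let $(\xi,\lambda,\sigma)$ range over a compact set, with $R$ arbitrary. A slowly varying partition of unity shows that the form becomes uniformly coercive on adding $\int q|\phi|^2$, for a fixed large radial $q\in\CI_c$. Hence $L_\sigma-q$ has a uniformly bounded inverse, and
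\[
L_\sigma=(L_\sigma-q)(I+K),\qquad K=(L_\sigma-q)^{-1}q.
\]
The coefficients of $L_\sigma$ are uniformly bounded, and locally uniformly in $x$ they are continuous in all parameters, including at $R=\infty$. So $(L_\sigma-q)^{-1}$ is strongly continuous. Multiplication by $q$ is compact from $H^1$ to $H^{-1}$, so $K$ is compact and norm continuous. It is also holomorphic in $\sigma$. Thus $L_\sigma^{-1}$ is meromorphic. By the Gohberg--Sigal form of Rouch\'e's theorem \cite[Appendix C]{DZ}, the total multiplicity of its poles in a disc is locally constant in $(\xi,\lambda,R)$, as long as no pole lies on the boundary of the disc.

For $R=\infty$, \eqref{Omega} gives
\[
L_\sigma=-\Delta_{k_\lambda}+(c^2+\sigma^2-2\xi\sigma)W.
\]
Let $E(\xi,\lambda)$ be the infimum over $\cH$ of $\int|d\phi|^2/\int W|\phi|^2$. It is continuous in $\lambda$, and jointly continuous where $\xi\neq0$, since the relevant ratios of coefficients vary uniformly. We have $E(\xi,0)\geq c^2$. Dilating a test function in the Euclidean region, and using $W\geq(1+|\xi|r)^{-1}$, shows that $E\to0$ as $\lambda\to\infty$.

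Whenever $E<c^2-\xi^2$, put
\[
\sigma(\xi,\lambda)=\xi+\imath\sqrt{c^2-\xi^2-E},\qquad\text{so that}\quad|\sigma(\xi,\lambda)|^2=c^2-E.
\]
At this point $-L_\sigma=\Delta_{k_\lambda}-EW$ is symmetric, nonnegative and Fredholm. By the definition of $E$ it is not invertible. Its kernel is one-dimensional by the usual ground state argument: if $e^{\imath\vartheta}\psi$ is a minimizer with $\psi$ real, so is $e^{\imath\vartheta}|\psi|$, and by Harnack's inequality $\psi$ has no zeros on the connected set $\{\varpi>0\}$. For $\phi\neq0$ in the kernel,
\[
(\pa_\sigma L_\sigma\phi,\phi)_{L^2}=2\imath\,\Im\sigma\int W|\phi|^2\neq0.
\]
So $\sigma(\xi,\lambda)$ is a pole of multiplicity one.

Let $\xi_*=\Re\sigma_*$ and $E_*=c^2-|\sigma_*|^2\in(0,c^2-\xi_*^2)$. If $\xi_*=0$, take $\xi=0$. Then $A=0$ for all $R$, and it suffices to choose $\lambda$ with $E=E_*$. Otherwise, continuity gives an interval $[\lambda_0,\lambda_1]$ on which $E(\xi_*,\cdot)<c^2-\xi_*^2$, with $E(\xi_*,\lambda_0)>E_*>E(\xi_*,\lambda_1)$. These inequalities persist on a rectangle $\Pi=[\xi_*-\eta,\xi_*+\eta]\times[\lambda_0,\lambda_1]$.

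By Rouch\'e's theorem and compactness, for small $\ep$ and then large finite $R$ there is exactly one pole $\sigma_R(\xi,\lambda)$ within $\ep$ of $\sigma(\xi,\lambda)$. It has multiplicity one and is continuous on $\Pi$. The function $\Re\sigma_R-\xi_*$ has opposite signs on one pair of opposite sides of $\Pi$, and $|\sigma_R|^2-|\sigma_*|^2$ has opposite signs on the other pair. By the Poincar\'e--Miranda theorem they have a common zero, and there $\sigma_R=\sigma_*$.
\end{proof}

Take the metric given by Lemma~\ref{lem:pole}. By density there is $f_2\in\CI_c\cap\cH$ such that $L_\sigma^{-1}f_2$ has a pole at $\sigma_*$. Choose $f_1\in\CI_c((1,\infty))$ such that $\hat f_1(\sigma)=\int e^{(c+2+\imath\sigma)T}f_1\,dT$ does not vanish at $\sigma_*$, and let $f=f_1(T)f_2(x)$. The forward solution is supported in $\{T>1\}$, where $g=g_0$. It is compactly supported for each $T$, and its $H^1$ norm grows at most exponentially. So for large $\Im\sigma$,
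\[
\int e^{(c+\imath\sigma)T}w\,dT=\hat f_1(\sigma)L_\sigma^{-1}f_2.
\]
Since $e^{cT}w=v^{c/2}u$ and $s=v^{1/2}e^T$, the expansion \eqref{expansion} continues the left side meromorphically, locally in $x$. Comparing poles, we find that \eqref{expansion} contains a term $s^{-\imath\sigma_*}a$, with no accompanying logarithms, where $\phi=v^{(c-\imath\sigma_*)/2}a$ is a nonzero solution of $L_{\sigma_*}\phi=0$.

For large $r$, each spherical harmonic component of $\phi$ solves an ordinary differential equation with a regular singular point at $v=0$ and indicial roots $(c\pm\imath\sigma_*)/2$. If $a$ vanished on $S_+$, all these components would be $o(v^{(c+\Im\sigma_*)/2})$, and hence zero. Unique continuation would then give $\phi=0$. So $\cR_+[w]$ contains the nonzero term $-\imath\sigma_*\,a|_{S_+}\,s^{-\imath\sigma_*-1}$. This completes the proof of Theorem~\ref{thm:main}.

The remaining assertions of Corollary~\ref{cor:decay} follow by taking $\Im\sigma_*$ close to $c$. In particular we can have $\Im\sigma_*>1/2$ if $n\geq4$, and $\Im\sigma_*>1$ if $n\geq5$.

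\subsection{Failure of the full expansion under trapping}
The last assertion of Theorem~\ref{thm:trapping} follows from a quasimode argument of the kind introduced by Ralston \cite{Ralston}. In Section~\ref{sec:gluing} take $A=0$, and let $k$ contain an isometric copy of a tube around the great circle $\{X_1^2+X_2^2=1\}$ in the unit sphere $\mathbb S^{n-1}$. Cut off $(X_1+\imath X_2)^\ell$ to the tube by a rotation invariant function equal to $1$ near the circle, and normalize. This gives orthonormal functions $\phi_\ell$ with
\[
\|(\Delta_k-c^2-\omega_\ell^2)\phi_\ell\|=O(e^{-\eta\ell}),\qquad \omega_\ell^2=\ell(\ell+n-2)-c^2,
\]
for some $\eta>0$. Let $z$ solve $(\pa_T^2+\Delta_k-c^2)z=0$, with the smooth compactly supported Cauchy data $\sum_{\ell\geq n}e^{-\sqrt\ell}(\phi_\ell,-\imath\omega_\ell\phi_\ell)$ at $T=0$. Then $w=\beta(T-1)e^{-cT}z$ is a forward solution with compactly supported source, and $z=v^{c/2}u$ for $T\geq2$.

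If $u$ had a finite expansion with remainder $O(s^{-\ep})$, some monic polynomial $p$ would satisfy $p(\pa_T)z=O(e^{-\ep T})$ on the tube. On the other hand $\|\pa_T^jz\|_{L^2}=O(e^{(c+1)T})$ for each $j$. Pairing the equation with $\phi_\ell$ therefore gives
\[
p(\pa_T)(z,\phi_\ell)_{L^2}=p(-\imath\omega_\ell)e^{-\sqrt\ell-\imath\omega_\ell T}+O\big(\ell^{\deg p}e^{-\eta\ell+(c+1)T}\big).
\]
At $T=\eta\ell/(2c+2)$ the right side has modulus at least $\frac12e^{-\sqrt\ell}$ for large $\ell$, while the left side is exponentially small in $\ell$. This contradiction completes the proof of Theorem~\ref{thm:trapping}.

\appendix

\section{Closed magnetic geodesics}\label{sec:appendix}

On closed manifolds, Contreras \cite{Contreras} used the mountain pass geometry of the free period action, with a period-dependent metric on the loop space, to find orbits below Ma\~n\'e's critical value. We adapt this method to a cap. For simple magnetic systems a related bound appears in \cite[Appendix A]{DPSU}.

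\begin{proposition}\label{prop:loops}
Let $C$ be a component of a cap. If no unit speed magnetic geodesic stays in a compact subset of $C$ for all time, there is $b<1$ such that $\int_\gamma A\leq b\,\ell(\gamma)$ for every loop $\gamma$ in $C$.
\end{proposition}

\begin{proof}
Let $\Phi=v^{-1/2}$. Since $k$ is asymptotically hyperbolic,
\begin{equation}\label{hessian}
\nabla^2\Phi=\Phi\,(k+o(1)),\qquad |d\Phi|=O(\Phi),\qquad |dA|=o(1)
\end{equation}
at infinity. So outside a compact set, $\Phi$ is strictly convex along magnetic geodesics with speed in $[1/2,1]$. The closed ones therefore lie in a fixed compact set. If their speeds accumulated at $1$, a limit of them would violate the hypothesis. Hence there is $\delta\in(0,1/4)$ such that no closed magnetic geodesic has speed in $[1-2\delta,1]$. Put $b=1-\delta$.

Let $\mathcal L$ be the complete Hilbert manifold of $H^1$ maps $\RR/\mathbb Z\to C$. On $\mathcal L\times(0,\infty)$ consider the smooth function
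\[
\cS(\gamma,\tau)=\frac{\|\dot\gamma\|_{L^2}^2}{2\tau}+\frac{b^2\tau}2-\int_\gamma A.
\]
It is bounded below by $I(\gamma)=b\,\ell(\gamma)-\int_\gamma A$, with equality when $\gamma$ has constant speed $b\tau$.

We claim that there is a smooth positive function $e(\tau)$ such that
\begin{equation}\label{gradient}
\|d_\gamma\cS(\gamma,\tau)\|\geq e(\tau)\quad\text{whenever}\quad\big|\,\|\dot\gamma\|_{L^2}/\tau-b\,\big|\leq\delta.
\end{equation}
Otherwise there is a sequence $(\gamma_j,\tau_j)$ satisfying the second condition, with $\tau_j\to\tau\in(0,\infty)$ and $\|d_\gamma\cS\|\to0$. Suppose that the $\gamma_j$ stay in a compact set. By the standard Palais--Smale property for periods bounded away from $0$ and $\infty$ (see \cite{Contreras}), a subsequence converges in $H^1$ to a critical point of $\cS(\cdot,\tau)$. Reparametrized, this is a closed magnetic geodesic with speed in $[1-2\delta,1]$, which is impossible.

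So a subsequence tends to infinity, with bounded lengths. By \eqref{hessian}, the vector fields $V_j=\nabla\Phi/\Phi(\gamma_j(0))$ along $\gamma_j$ are bounded in $H^1$, and
\[
d_\gamma\cS(V_j)=\frac1{\tau_j\Phi(\gamma_j(0))}\int_0^1\nabla^2\Phi(\dot\gamma_j,\dot\gamma_j)+o(1)
\]
is bounded away from zero. This contradiction proves \eqref{gradient}.

Give $\mathcal L\times(0,\infty)$ the complete metric $e(\tau)^2\|\cdot\|_{H^1}^2+d\tau^2/\tau^2$. In this metric there is no sequence along which $\|d\cS\|\to0$ and $\cS$ has a nonzero limit. Indeed, along such a sequence
\[
\tau\pa_\tau\cS=\frac{b^2\tau}2-\frac{\|\dot\gamma\|_{L^2}^2}{2\tau}\to0.
\]
If $\tau\to0$ along a subsequence, this forces $\cS\to0$. If $\tau$ is bounded below, it forces $\|\dot\gamma\|_{L^2}/\tau\to b$, and then $\|d\cS\|\geq1$ eventually, by \eqref{gradient}.

Suppose that $I(\gamma_0)<0$ for some contractible loop, which we take of constant speed. By bounded geometry and Stokes' theorem, $|\int_\gamma A|\leq C\ell(\gamma)^2$ for short loops. So there is $\ell_0>0$ with $\cS\geq b\,\ell(\gamma)/2$ whenever $\ell(\gamma)\leq\ell_0$. A constant loop with small $\tau$ has $\cS<b\ell_0/2$. Every path from it to $(\gamma_0,\ell(\gamma_0)/b)$, where $\cS<0$, passes through a loop of length $\ell_0$. The mountain pass theorem on a complete manifold \cite{Struwe} gives a sequence with $\|d\cS\|\to0$ and with $\cS$ converging to a number at least $b\ell_0/2$. This is impossible, so $I\geq0$ on contractible loops.

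Finally suppose that $I(\gamma_0)<0$ for an arbitrary loop. If $\gamma$ is freely homotopic to $\gamma_0$, there is a path $\eta$ such that $\gamma^N\eta\,\gamma_0^{-N}\eta^{-1}$ is contractible for every $N$. Thus
\[
NI(\gamma)+NI(\gamma_0^{-1})+2b\,\ell(\eta)\geq0,
\]
and so $I(\gamma)\geq-I(\gamma_0^{-1})$. On the component of $\gamma_0$, the function $\cS$ therefore has a finite negative infimum. Ekeland's principle gives a minimizing sequence with $\|d\cS\|\to0$, which is again impossible. Hence $I\geq0$ on all loops.
\end{proof}

\end{document}
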